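\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathptmx}
\usepackage[matrix,arrow]{xy}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cc}{\mathcal}
\newcommand{\ff}{\mathfrak}
\newcommand{\lra}[1]{\xrightarrow{#1}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A short triangulation of derived categories of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha's theorem says that the derived category of an admissible
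category of rings is left triangulated and that its stabilization is
triangulated. A short proof from the definitions is given. It rests on
one lifting property of fibrations and one polynomial homotopy, and it
uses no theory of categories of fibrant objects, model categories or
$\infty$-categories. The comparison with the category $kk$ of
Corti\~nas and Thom is deduced, and the homology theory associated to a
simplicial functor is constructed in an addendum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Around 1970 Karoubi and Villamayor~\cite{KV} and Gersten~\cite{Ger}
began to treat rings like spaces, with $B[x]$ as the space of paths in
$B$ and $\Omega B=(x^2-x)B[x]$ as the space of loops. Polynomial paths
cannot be concatenated, so homotopy classes alone do not give a good
category. Garkusha~\cite{G} obtained one by inverting a larger class of
weak equivalences. His main result is the following.

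\begin{theo}
Let $\Re$ be an admissible category of rings. Suppose that either
\begin{enumerate}
\item[(i)] $\Re$ is skeletally small, $\ff F$ is a saturated family of
fibrations and $\ff W$ is the class of quasi-isomorphisms, or
\item[(ii)] $\ff F$ is the class of surjections, $\ff W$ contains the
maps $B\to B[x]$, and $(\Re,\ff W,\ff F)$ is a category of fibrant
objects.
\end{enumerate}
Then the left triangles form a left triangulation of
$D^-=\Re[\ff W^{-1}]$, and inverting $\Omega$ turns $D^-$ into a
triangulated category $D(\Re,\ff W)$.
\end{theo}

This comprises Theorems 5.6, 6.7 and 7.1 of~\cite{G}. The proof there
starts from Brown's theory~\cite{B}: path objects, the calculus of
fractions up to homotopy, the gluing lemma, the action of loops on a
fibre and the resulting exact sequence. It then straightens a series of
homotopy commutative squares. Other treatments are known.
Uuye~\cite[\S1.3]{U} records the stable statement for pointed
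categories of fibrant objects, referring to the literature for the
proof. Schwede~\cite[Appendix~A]{Sch} triangulates the homotopy
category of a stable cofibration category, again starting from the
calculus of fractions. One can also pass through $\infty$-categories
(\cite[Chapter~7]{Cis}, \cite[1.1.2.14]{Lur}), as Ellis and
Rodr\'iguez Cirone~\cite{ER} do for $kk$. For linearly split extensions
there is an explicit construction in the style of Cuntz~\cite{CT,RC}.

Our proof needs none of these theories. It has two steps.
\begin{itemize}
\item[$\diamond$] A lift through a fibration which exists in $D^-$ can
be made strict (Proposition~\ref{lift}). This follows from the
factorization axiom and a naive description of $D^-(A,B)$, with no
homotopy relation on maps. It makes the axiom on morphisms of triangles
immediate.
\item[$\diamond$] The boundary map of the path fibration $EB\to B$ is
the reversal of loops (Lemma~\ref{sign}). This is a single
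substitution. It gives the rotation axiom by naturality, and it also
gives the addition and the signs in the stable category.
\end{itemize}

The two other theorems in the introduction of~\cite{G} are proved as
well. The first is an application of the main theorem.

\begin{theo}
Let $\ff W_{CT}$ be the class of homomorphisms of $H$-algebras inverted
by all homotopy invariant, $M_\infty$-stable, excisive homology
theories. There is a natural triangulated equivalence
$kk\simeq D(\Alg_H,\ff W_{CT})$.
\end{theo}

The second is independent of it.

\begin{theo}
Every functor $\cc X$ from a small admissible category to pointed
simplicial sets determines a homology theory
$k_n^{\cc X}(A)=\pi_n(Ex(\cc X)(A))$. Here $Ex$ is an explicit functor
equipped with a natural transformation $\cc X\to Ex(\cc X)$.
\end{theo}

The contribution of this paper is the route, and several ingredients
are known. Lemma~\ref{brown} is due to Brown~\cite{B}. The statement of
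Lemma~\ref{frac} is the description of morphisms by cocycles, see
Jardine~\cite{J} and \cite[\S3.6.2]{NSS}. Proposition~\ref{lift} is a
form of the homotopy lifting property, which is usually proved with
path objects (cf.\ \cite[\S2]{B}, \cite[2.31]{vBM}). The homotopy of
Lemma~\ref{sign} occurs, up to a change of variables, in
\cite[\S3]{ER}, and a larger version is used for rotation in~\cite{G}.
Gluing two cones to get a group law is classical (cf.\ \cite{Sch}). The
treatment of the octahedron by kernels follows~\cite{G}. The Addendum
is the usual small object argument. All the ingredients of the main
theorem are proved below.

\subsubsection*{Organization of the paper}
Section~\ref{prel} lists the four properties of $(\Re,\ff W,\ff F)$
that we use. The main theorem is proved in Sections~\ref{der}
and~\ref{stab}. Section~\ref{kk} treats $kk$, and the Addendum treats
the homology theories $k_*^{\cc X}$.

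\section{Preliminaries}\label{prel}

Rings are associative and need not have a unit. A full subcategory of
rings is \emph{admissible} if it is closed under ideals, quotients,
polynomial extensions and fibre products. Throughout, $\Re$ is an
admissible category or the category $\Alg_H$ of algebras over a unital
ring $H$. If $\Re$ is large, localizations are formed in a larger
universe. We put
$$EB=xB[x],\qquad e_B:EB\to B,\quad p\mapsto p(1),\qquad
\Omega B=\Ker e_B,$$
and write $\sigma$ for the natural involution $f(x)\mapsto f(1-x)$ of
$\Omega B$. A \emph{homotopy} between $u_0,u_1:A\to B$ is a
homomorphism $A\to B[y]$ whose values at $y=0,1$ are $u_0,u_1$.

\begin{defs}
Let $\Re$ be skeletally small. A functor $\cc X$ from $\Re$ to
simplicial sets is \emph{homotopy invariant} if it takes each
$B\to B[x]$ to a weak equivalence. An \emph{$I$-weak equivalence} is a
homomorphism taken to a weak equivalence by all such functors.

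A \emph{family of fibrations} is a class $\ff F$ of surjections which
contains the isomorphisms and the maps $B\to0$, is closed under
composition and base change, and is such that every homomorphism is an
$I$-weak equivalence followed by a member of $\ff F$. It is
\emph{saturated} if it contains every $e_B$.

The functor $\cc X$ is \emph{excisive} if $\cc X(0)$ is contractible
and $\cc X$ takes pullbacks along fibrations to homotopy pullbacks. A
\emph{quasi-isomorphism} is a homomorphism taken to a weak equivalence
by all homotopy invariant excisive functors.
\end{defs}

In~\cite{G} these classes are defined by applying $rA=\Hom(A,-)$ and
passing to Bousfield localizations of the category of simplicial
functors. The definitions agree. Indeed, $\Map(rA,\cc X)=\cc X(A)$, so
the $I$-local (respectively $(I,J)$-local) objects of~\cite{G} are the
fibrant functors which are homotopy invariant (respectively homotopy
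invariant and excisive), and every functor is objectwise weakly
equivalent to a fibrant one.

Now let $\ff W$ and $\ff F$ be classes of maps in $\Re$, called
\emph{weak equivalences} and \emph{fibrations}. Maps lying in both are
\emph{trivial fibrations}. We shall use only the following properties.
\begin{itemize}
\item[(A)] $\ff W$ contains the isomorphisms and the maps $B\to B[x]$,
and has the two-out-of-three property.
\item[(B)] $\ff F$ contains the isomorphisms and the maps $B\to0$ and
$e_B$, and is closed under composition and base change.
\item[(C)] Trivial fibrations are closed under base change, and each
$EB\to0$ is a trivial fibration.
\item[(D)] Every homomorphism is a weak equivalence followed by a
fibration.
\end{itemize}

\begin{lem}\label{cases}
Properties {\rm(A)--(D)} hold in case {\rm(i)} of the main theorem.
They also hold if $\ff F$ is the class of surjections, $\ff W$
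satisfies {\rm(A)} and trivial fibrations are closed under base change.
In particular they hold in case {\rm(ii)}.
\end{lem}

\begin{proof}
In case (i), properties (A), (B) and (D) are immediate from the
definitions. A homotopy pullback of a weak equivalence of simplicial
sets is a weak equivalence, which gives the first half of (C). The
homotopy $p(x)\mapsto p(xy)$ joins $0$ to $1_{EB}$, which gives the
second half.

In the other case (B) is clear, as $b\mapsto bx$ is a section of $e_B$.
Evaluation at zero $B[x]\to B$ is a trivial fibration by (A). Hence so
are its base changes $EB\to0$ and $A\times_BB[x]\to A$, the latter
along a given $u:A\to B$. Thus $a\mapsto(a,u(a))$ is a weak equivalence
$A\to A\times_BB[x]$. Its composite with $(a,p)\mapsto p(1)$ is $u$,
and this last map has the section $b\mapsto(0,bx)$.
\end{proof}

In the rest of this section and in Sections~\ref{der} and~\ref{stab} we
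assume (A)--(D) and put $D^-=\Re[\ff W^{-1}]$. Homotopic maps are equal
in $D^-$, because both evaluations $B[y]\to B$ are left inverse to a
weak equivalence. A transformation between functors on $D^-$ is natural
as soon as it is natural for homomorphisms.

\begin{lem}[Brown]\label{brown}
{\rm(1)} A functor on $\Re$ which inverts trivial fibrations inverts
all weak equivalences.

{\rm(2)} If $X\to B$ and $Y\to B$ are fibrations, then a weak
equivalence $w:X\to Y$ over $B$ restricts to a weak equivalence of
their kernels.
\end{lem}

\begin{proof}
Let $w$ be as in (2). Factor $(1,w):X\to X\times_BY$ into a weak
equivalence $z:X\to Z$ and a fibration $(r,q):Z\to X\times_BY$. Then
$r$ and $q$ are fibrations with $rz=1$ and $qz=w$, so they are trivial.
Taking $B=0$ gives (1). The restrictions of $r$ and $q$ to the kernels
of the maps to $B$ are base changes of $r$ and $q$, hence trivial
fibrations. Now (2) follows from $rz=1$, $qz=w$ and (A).
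\end{proof}

\section{Derived categories of rings}\label{der}

In this section we prove the lifting property and deduce that $D^-$ is
left triangulated.

\subsection{The lifting property}

Fix a ring $A$. A \emph{fraction} from $A$ to $B$ is a pair $(s,u)$,
where $s:X\to A$ is a weak equivalence and $u:X\to B$ is a
homomorphism. Let $\Phi(B)$ be the set of fractions modulo the
equivalence relation generated by
$$(s,u)\sim(sm,um),\qquad m\in\ff W.$$
Composition on the right-hand entry makes $\Phi$ a functor on $\Re$.

\begin{lem}\label{frac}
The map $\Phi(B)\to D^-(A,B)$, $[s,u]\mapsto us^{-1}$, is bijective.
\end{lem}

\begin{proof}
Let $q:B'\to B$ be a trivial fibration. Send a fraction $(s,u)$ to $B$
to the fraction $(s\,\pr_1,\pr_2)$ to $B'$, defined on $X\times_BB'$.
This respects the relation and is inverse to $\Phi(q)$. For one
composite take $m=\pr_1$; for the other, starting from $(s,u')$, take
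$m=(1,u'):X\to X\times_BB'$. By Lemma~\ref{brown}(1), $\Phi$ is a
functor on $D^-$, and the map of the lemma is natural on $D^-$.

By naturality, $\Phi(\phi)[1,1]$ is sent to $\phi$. Conversely,
$\Phi(s)[s,1]=[s,s]=[1,1]$, and so
$\Phi(us^{-1})[1,1]=\Phi(u)[s,1]=[s,u]$.
\end{proof}

\begin{prop}\label{lift}
Let $p:Y\to B$ be a fibration, $u:A\to B$ a homomorphism, and
$\phi:A\to Y$ a morphism of $D^-$ with $p\phi=u$ in $D^-$. Then
$\phi=vt^{-1}$ for a trivial fibration $t$ and a homomorphism $v$ such
that $pv=ut$ in $\Re$.
\end{prop}

\begin{proof}
Let $(s,f)$ be a fraction from $A$ to $B$, defined on $X$. Say that it
\emph{lifts} if there are a weak equivalence $t:X'\to X$ and a
homomorphism $v:X'\to Y$ with
$$pv=ft\ \text{ in }\Re,\qquad v(st)^{-1}=\phi\ \text{ in }D^-.$$
In that case $t$ can be chosen to be a trivial fibration. To see this,
factor $(t,v):X'\to X\times_BY$ into a weak equivalence and a fibration
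$(t',v')$, and replace $(t,v)$ by $(t',v')$. The map $t'$ is a
fibration because $p$ is, and it is a weak equivalence by (A).

Let $m:X_1\to X$ be a weak equivalence. If $(sm,fm)$ lifts by $(t,v)$,
then $(s,f)$ lifts by $(mt,v)$. If $(s,f)$ lifts by $(t,v)$ with $t$ a
trivial fibration, then $(sm,fm)$ lifts by $(\pr_1,v\,\pr_2)$, defined
on $X_1\times_XX'$. So whether a fraction lifts depends only on its
class.

By Lemma~\ref{frac} we can write $\phi=vs^{-1}$. The fraction $(s,pv)$
lifts by $(1,v)$, and by the same lemma it is equivalent to $(1,u)$.
Hence $(1,u)$ lifts, as required.
\end{proof}

The case $B=0$ shows that every morphism of $D^-$ is $vt^{-1}$ with $t$
a trivial fibration. Taking the fibre product of the denominators, we
see that two morphisms with the same source have a common denominator.

\begin{cor}\label{prod}
The ring $0$ is a zero object of $D^-$, and $B_1\times B_2$ is a
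product of $B_1$ and $B_2$ in $D^-$.
\end{cor}

\begin{proof}
A fraction to $0$ or from $0$ is equivalent to $(1,0)$: use $m=s$ in
the first case and $m:0\to X$ in the second.

Common denominators show that any two morphisms $A\to B_1$, $A\to B_2$
come from a morphism $A\to B_1\times B_2$. They also reduce uniqueness
to the following claim: if homomorphisms $u_i,u_i':A\to B_i$ are equal
in $D^-$ for $i=1,2$, then so are $(u_1,u_2)$ and $(u_1',u_2')$. The
rule $(s,f)\mapsto(s,(f,u_2s))$ respects the relation on fractions, so
$(u_1,u_2)=(u_1',u_2)$ in $D^-$ by Lemma~\ref{frac}. By symmetry
$(u_1',u_2)=(u_1',u_2')$.
\end{proof}

\subsection{The left triangulated structure}

A \emph{fibre sequence} $F\lra{\iota}A\lra{g}B$ consists of a fibration
$g$ and its kernel. Put $P(g)=A\times_BEB$. The two projections are
fibrations, and we have fibre sequences
$$F\lra{i}P(g)\lra{\pi}EB,\qquad \Omega B\lra{j}P(g)\lra{g_1}A.$$

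\begin{lem}\label{loop}
The map $i$ is a weak equivalence, and $\Omega$ induces an endofunctor
of $D^-$.
\end{lem}

\begin{proof}
The map $(\pi,1):P(g)\to EB\times P(g)$ is a section of a trivial
fibration, so it is a weak equivalence. It lies over $EB$ and restricts
to $i$ on kernels. Apply Lemma~\ref{brown}(2).

If $g$ is trivial, then so are $\pi$ and $P(g)\to0$. Hence
$EA\to P(g)$, $p\mapsto(p(1),gp)$, is a weak equivalence. It lies over
$A$ and restricts to $\Omega g$ on kernels, so $\Omega g$ is a weak
equivalence. Apply Lemma~\ref{brown}(1) to $\Omega:\Re\to D^-$.
\end{proof}

\begin{defs}
Put $\partial_g=i^{-1}j$. The \emph{standard triangle} of $g$ is
$$\Omega B\lra{\partial_g}F\lra{\iota}A\lra{g}B.$$
A morphism between sequences of this shape is a commutative ladder in
$D^-$ with components $(\Omega b,c,a,b)$. A \emph{left triangle} is a
sequence isomorphic to a standard triangle. For a morphism $h$ of $D^-$
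we write $-\Omega h$ for $\sigma\circ\Omega h$.
\end{defs}

The ring $P(g)$ and the maps $i,j$ are functorial in $g$. Therefore a
morphism $(c,a,b)$ in $\Re$ from the fibre sequence of $g$ to that of
$g'$ satisfies
\begin{equation}\label{nat}
c\circ\partial_g=\partial_{g'}\circ\Omega b,
\end{equation}
that is, it gives a morphism of standard triangles.

\begin{lem}\label{sign}
$\partial_{e_B}=\sigma$.
\end{lem}

\begin{proof}
Here $P(e_B)=\{(p,q)\in EB\times EB\mid p(1)=q(1)\}$, $i(f)=(f,0)$ and
$j(f)=(0,f)$. Consider the homomorphism
$$\Omega B\to P(e_B)[y],\qquad
f\mapsto\bigl(f(1-x+xy),\,f(xy)\bigr).$$
It is well defined, since both entries vanish at $x=0$ and equal $f(y)$
at $x=1$. It is $i\sigma$ at $y=0$ and $j$ at $y=1$.
\end{proof}

We can now prove the first half of the main theorem.

\begin{thm}\label{left}
The class of left triangles in $D^-$ is closed under isomorphisms and
satisfies the following axioms.
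\begin{itemize}
\item[(LT1)] Each $0\to A\lra{1}A\to0$ is a left triangle, and each
morphism of $D^-$ is the last map of a left triangle.
\item[(LT2)] If $\Omega B\lra{d}F\lra{f}A\lra{g}B$ is a left triangle,
then so is $\Omega A\lra{-\Omega g}\Omega B\lra{d}F\lra{f}A$.
\item[(LT3)] Given left triangles ending in $g:A\to B$ and
$g':A'\to B'$, any $a:A\to A'$ and $b:B\to B'$ in $D^-$ with $bg=g'a$
extend to a morphism of the triangles.
\item[(LT4)] Any morphisms $B\lra{h}C\lra{k}D$ of $D^-$ fit into a
commutative diagram
$$\xymatrix{
\Omega C\ar[r]^f\ar[d]_{\Omega k}&K\ar[r]\ar[d]^\alpha
 &B\ar[r]^h\ar@{=}[d]&C\ar[d]^k\\
\Omega D\ar[r]\ar@{=}[d]&L\ar[r]^n\ar[d]^\beta
 &B\ar[r]^{kh}\ar[d]^h&D\ar@{=}[d]\\
\Omega D\ar[r]&M\ar[r]^\ell&C\ar[r]^k&D}$$
such that the rows and
$\Omega M\lra{f\circ\Omega\ell}K\lra{\alpha}L\lra{\beta}M$ are left
triangles.
\end{itemize}
\end{thm}

\begin{proof}
Closure under isomorphisms holds by definition, and in (LT2) and (LT3)
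we may assume that the given triangles are standard.

(LT1). The first sequence is the standard triangle of $A\to0$. Applying
(D) to $u$ in a morphism $us^{-1}$, we write that morphism as an
isomorphism of $D^-$ followed by a fibration. The second claim follows.

(LT2). The triple $(1,\pi,g)$ maps the fibre sequence
$\Omega B\to P(g)\to A$ to $\Omega B\to EB\to B$. By \eqref{nat} and
Lemma~\ref{sign} the standard triangle of $g_1$ is
$$\Omega A\lra{\sigma\circ\Omega g}\Omega B\lra{j}P(g)\lra{g_1}A.$$
Since $j=i\partial_g$ and $g_1i=\iota$, the isomorphism $i$ identifies
it with the required sequence.

(LT3). Write $b=vt^{-1}$ with $t:Y\to B$ a trivial fibration. Let
$t':A\times_BY\to A$ and $g_Y:A\times_BY\to Y$ be the projections. Then
$t'$ is a trivial fibration, and $g_Y$ is a fibration with the same
kernel as $g$. In $D^-$ we have $g'(at')=btg_Y=vg_Y$.
Proposition~\ref{lift} gives a trivial fibration $s:X\to A\times_BY$
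and a homomorphism $u$ with $at'=us^{-1}$ such that the diagram
$$\xymatrix{
A\ar[d]_g&X\ar[l]_{t's}\ar[r]^u\ar[d]^{g_Ys}&A'\ar[d]^{g'}\\
B&Y\ar[l]_t\ar[r]^v&B'}$$
commutes in $\Re$. The vertical maps are fibrations, so by \eqref{nat}
both squares give morphisms of standard triangles. The left one is an
isomorphism, because $\Ker(g_Ys)\to\Ker g$ is a base change of $s$. Its
inverse followed by the right one extends $a$ and $b$.

(LT4). Write $k=k'\gamma$ and then $\gamma h=h'\gamma'$, with
$\gamma,\gamma'$ isomorphisms and $k',h'$ fibrations. This reduces us
to the case where $h$ and $k$ are fibrations. Let $K,L,M$ be the
kernels of $h,kh,k$, and take the standard triangles as rows. Let
$\alpha$ be the inclusion and $\beta$ the restriction of $h$. Then
$\beta$ is the base change of $h$ along $\ell$, so it is a fibration
with kernel $K$. There are morphisms of fibre sequences
\begin{multline*}
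(K\to L\to M)\lra{(1,n,\ell)}(K\to B\to C)\\
\lra{(\alpha,1,k)}(L\to B\to D)\lra{(\beta,h,1)}(M\to C\to D).
\end{multline*}
By \eqref{nat}, the last two give the commutative diagram, and the
first gives $\partial_\beta=f\circ\Omega\ell$.
\end{proof}

\begin{rem}
These are the axioms as stated in \cite[5.6]{G}. One may also prescribe
in (LT4) the triangles on $h$ and $k$, as in~\cite{BM}, because the
morphism in (LT3) can be chosen invertible when $a$ and $b$ are. We
include the argument, although it is not needed later.

Suppose first that $\ff W$ contains every homomorphism invertible in
$D^-$, as it does in case (i). By factoring $(t,v):Y\to B\times B'$ we
arrange that $v$ is a fibration, and hence trivial. Then $u$ and
$X\to Y\times_{B'}A'$ are weak equivalences, and Lemma~\ref{brown}(2)
applies over $Y$.

In general, enlarge $\ff W$ to the class of homomorphisms invertible in
$D^-$. This changes neither $D^-$ nor its triangles, and only (C) needs
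checking. If a fibration $p$ is invertible in $D^-$, then
Proposition~\ref{lift} with $u=1$ and (D) give a fibration $p'$ such
that $pp'$ is a trivial fibration. So all base changes of $p$ are split
epimorphisms in $D^-$. The same holds for $p'$, which is again
invertible. After any base change of the pair, $\tilde p\tilde p'$ is
invertible and $\tilde p'$ is a split epimorphism. Hence $\tilde p'$
and $\tilde p$ are invertible.
\end{rem}

\section{Stabilization}\label{stab}

In this section we invert $\Omega$. The additive structure comes from
Lemma~\ref{sign}. Let $\omega:\Omega B\times\Omega B\to P(e_B)$ be the
inclusion, and put
$$\mu_B=i^{-1}\circ\omega\circ(1\times\sigma):
\Omega B\times\Omega B\to\Omega B.$$
This is natural for homomorphisms, hence natural on $D^-$. Using
Corollary~\ref{prod}, define $\alpha+\beta=\mu_B\circ(\alpha,\beta)$
for $\alpha,\beta\in D^-(A,\Omega B)$. The operation $+$ is preserved
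by precomposition with any morphism and by postcomposition with any
morphism of the form $\Omega\psi$.

\begin{lem}\label{add}
The set $D^-(A,\Omega^2B)$ is an abelian group in which
$-\alpha=\sigma\alpha$. Moreover, $\sigma_{\Omega B}=\Omega\sigma_B$ in
$D^-$, and $\Omega:D^-(A,\Omega B)\to D^-(\Omega A,\Omega^2B)$
preserves $+$.
\end{lem}

\begin{proof}
For every ring $B$ we have
\begin{equation}\label{unit}
\mu_B\circ(1,0)=1,\qquad \mu_B\circ(0,1)=1,\qquad
\mu_B\circ(1,\sigma)=0.
\end{equation}
The first composite is $i^{-1}i$. The second is
$i^{-1}j\sigma=\sigma^2$ by Lemma~\ref{sign}. The third factors through
the diagonal $EB\to P(e_B)$, and $EB\cong0$ in $D^-$. Thus $0$ is a
two-sided unit for $+$, and $\alpha+\sigma\alpha=0$.

Since $\Omega$ preserves products, $D^-(A,\Omega^2B)$ has a second
operation $\alpha*\beta=\Omega\mu_B\circ(\alpha,\beta)$. Applying
$\Omega$ to \eqref{unit} shows that $0$ is a two-sided unit for $*$ and
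that $\alpha*(\Omega\sigma_B)\alpha=0$. Postcomposition with
$\Omega\pr_1$, $\Omega\pr_2$ and $\Omega\mu_B$ preserves $+$, so
$$(\alpha+\beta)*(\gamma+\delta)=(\alpha*\gamma)+(\beta*\delta).$$
By the Eckmann--Hilton argument the two operations coincide and are
commutative and associative. Both $\sigma_{\Omega B}$ and
$\Omega\sigma_B$ are the negative of $1_{\Omega^2B}$, so they are
equal. Finally,
$\Omega(\alpha+\beta)=\Omega\alpha*\Omega\beta=\Omega\alpha+\Omega\beta$.
\end{proof}

\begin{rem}
In~\cite{G} commutativity is deduced from Lemma~6.4, which proposes a
homotopy between the identity of $\Omega^2B$ and the interchange of the
two variables. The formula given there is not multiplicative in
general. The proof above does not involve the interchange.
\end{rem}

Following Heller~\cite{Hel}, let $D=D(\Re,\ff W)$ have as objects the
pairs $(A,m)$ with $m\in\mathbb Z$, and put
$$D((A,m),(B,n))=\varinjlim_{k\geq m,n}
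D^-(\Omega^{k-m}A,\Omega^{k-n}B).$$
We call the $k$th term \emph{level $k$}. The rule
$\Omega(A,m)=(A,m-1)$ defines an automorphism of $D$.

By Lemma~\ref{add} the sets of morphisms are abelian groups.
Composition is bilinear, because every morphism has a representative of
the form $\Omega\psi$. By Corollary~\ref{prod}, $(0,0)$ is a zero
object and $(\Omega^{k-m}A\times\Omega^{k-n}B,k)$ is a product of
$(A,m)$ and $(B,n)$. So $D$ is additive.

A sequence $\Omega Z\to X\to Y\to Z$ in $D$ is \emph{distinguished} if
it is represented by a left triangle at some even level. The next
statement completes the proof of the main theorem.

\begin{thm}\label{stable}
The distinguished sequences make $D$ a triangulated category in the
sense of Verdier~\cite{Ver}.
\end{thm}

\begin{proof}
Three applications of (LT2) take a left triangle $(f,g,h)$ to
$(-\Omega f,-\Omega g,-\Omega h)$. Six applications take it to
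$(\Omega^2f,\Omega^2g,\Omega^2h)$, because
$\sigma\circ\Omega\sigma=1$ by Lemma~\ref{add}. Hence a distinguished
sequence is represented by a left triangle at all large even levels.

Any finite diagram in $D$, together with its commutativity relations,
is represented in $D^-$ at all large levels. Therefore the
distinguished sequences are closed under isomorphisms and inherit
(LT1)--(LT4) from Theorem~\ref{left}. By Lemma~\ref{add}, the morphism
$-\Omega g$ in (LT2) is now the negative of $\Omega g$.

A sequence $T$ is distinguished if and only if $\Omega^2T$ is, since
$\Omega^2$ only shifts levels by two. If the rotation of $T$ is
distinguished, then five more rotations show that $\Omega^2T$ is
distinguished, and hence so is $T$. Thus the converse of (LT2) holds.

These statements are Verdier's axioms for $D^{\rm op}$ with translation
functor $\Omega$, and the opposite of a triangulated category is
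triangulated.
\end{proof}

\section{The triangulated category $kk$}\label{kk}

In this section we identify $kk$ by its universal property. We first
show that $D$ has such a property whenever (A)--(D) hold (compare
\cite[2.6]{G2}).

\begin{defs}
An \emph{excisive homology theory} is a functor $X$ from $\Re$ to a
triangulated category $(\cc T,\Omega)$ together with maps
$\partial^X_g:\Omega X(B)\to X(F)$, natural in the fibre sequence
$F\to A\lra{g}B$, such that $\Omega X(B)\to X(F)\to X(A)\to X(B)$ is
distinguished. A \emph{morphism} $X\to Y$ is a triangulated functor
$G$, with structure isomorphism $\phi:G\Omega\to\Omega G$, such that
$GX=Y$ and $G(\partial^X_g)=\partial^Y_g\phi$.
\end{defs}

Let $S(A)=(A,0)$, and let $\epsilon:S(\Omega B)\to\Omega S(B)$ be the
isomorphism represented by the identity. With
$\partial^S_g=S(\partial_g)\epsilon^{-1}$, the functor $S:\Re\to D$ is
an excisive homology theory which inverts $\ff W$.

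\begin{prop}\label{univ}
For every excisive homology theory $X$ which inverts $\ff W$ there is a
morphism $S\to X$, unique up to natural isomorphism.
\end{prop}

\begin{proof}
The functor $X$ passes to $D^-$. It takes finite products to direct
sums, because the triangle of $A\to A\times B\to B$ splits. As
$X(EB)=0$, the map
$$\theta=-\partial^X_{e_B}:\Omega X(B)\to X(\Omega B)$$
is an isomorphism. It is natural on $\Re$, hence on $D^-$.

For a fibre sequence $F\to A\lra{g}B$, consider the fibre sequence
$F\times\Omega B\to P(g)\to B$. It projects to the fibre sequences of
$g$ and $e_B$, so its boundary map has components
$(\partial^X_g,-\theta)$. The composite of this boundary map with the
map to $X(P(g))$ is zero. Thus $X(i)\partial^X_g-X(j)\theta=0$, that
is,
\begin{equation}\label{bdry}
\partial^X_g=X(\partial_g)\circ\theta.
\end{equation}

Use iterates of $\theta$ to identify $X(\Omega^rA)$ with
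$\Omega^rX(A)$. Define $\bar X(A,m)=\Omega^{-m}X(A)$, and send a
morphism represented by $\psi$ at level $k$ to $\Omega^{-k}X(\psi)$.
By naturality of $\theta$ this does not depend on the level. The
functor $\bar X$ commutes with $\Omega$, and we have $\bar XS=X$ and
$\bar X(\epsilon)=\theta^{-1}$. It preserves finite products, so it is
additive. By \eqref{bdry}, $\bar X(\partial^S_g)=\partial^X_g$. Every
distinguished triangle of $D$ is isomorphic to an even shift of the
triangle of a fibre sequence, so $\bar X$ is triangulated.

Let $(G,\phi)$ be any morphism $S\to X$. Then $GS=X$ on $D^-$. By
Lemmas~\ref{sign} and~\ref{add},
$\partial^S_{e_B}=-\epsilon^{-1}$, and therefore
$G(\epsilon^{-1})=\theta\phi$. It follows that the isomorphisms
$G(A,m)\cong\Omega^{-m}X(A)$ obtained by iterating $\phi$ are natural
for the morphisms coming from $D^-$, for $\epsilon^{\pm1}$, and for all
their shifts. These generate $D$, so $G\cong\bar X$.
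\end{proof}

Now let $\Re=\Alg_H$. Fix an underlying category $\cc U$, which may be
sets, abelian groups or $H$-bimodules, and let $\ff F$ consist of the
surjections with a section in $\cc U$. A theory is \emph{homotopy
invariant} if it inverts the maps $A\to A[x]$, and
\emph{$M_\infty$-stable} if it inverts the corner inclusions
$A\to M_\infty A$. Let $\ff W_{CT}$ be the class of homomorphisms
inverted by all homotopy invariant, $M_\infty$-stable, excisive
homology theories. The only fact about $kk$ that we use is
\cite[6.6.2]{CT}: there is such a theory $\kappa:\Alg_H\to kk$ which
admits a unique morphism to every other.

\begin{thm}\label{comp}
The triple $(\Alg_H,\ff W_{CT},\ff F)$ satisfies {\rm(A)--(D)}, and the
canonical functor $kk\to D(\Alg_H,\ff W_{CT})$ is a triangulated
equivalence.
\end{thm}

\begin{proof}
Property (A) is clear. A fibration lies in $\ff W_{CT}$ if and only if
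all the theories in question vanish on its kernel. Base change
preserves kernels and sections, so it preserves trivial fibrations. The
second part of the proof of Lemma~\ref{cases} now applies, because the
sections used there are bimodule maps.

The theory $S$ is homotopy invariant and $M_\infty$-stable, so there is
a morphism $G:\kappa\to S$. The theory $\kappa$ inverts $\ff W_{CT}$,
so Proposition~\ref{univ} gives a morphism $G':S\to\kappa$. By the two
uniqueness statements, $G'G$ and $GG'$ are isomorphic to the
identities.
\end{proof}

\begin{rem}
In \cite[\S7]{G} the fibrations are all surjections. This is our class
when $\cc U$ is the category of sets. For the other choices of $\cc U$,
note that $D(\Alg_H,\ff W_{CT})$ and its loop functor depend only on
$\ff W_{CT}$. Whenever all surjections and $\ff W_{CT}$ form a category
of fibrant objects, as the construction in~\cite{G} requires, the
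resulting triangulation contains ours. It then equals ours, since one
triangulation cannot properly contain another. So Theorem~\ref{comp}
gives \cite[7.4]{G} for each $\cc U$. We do not claim that $kk$ is
independent of $\cc U$.
\end{rem}

\section{Addendum}

Here $\Re$ is a small admissible category and $\ff F$ is any family of
fibrations. We construct the homology theories of \cite[4.13]{G} by a
single small object argument (cf.\ \cite[Chapter~4]{Hir}), without the
homotopization functor $Sing_*$.

A \emph{homology theory} is a sequence of functors $k_n$, $n\geq0$,
from $\Re$ to pointed sets, with values in groups for $n\geq1$. They
must agree on homotopic maps and assign to each fibre sequence a
natural long exact sequence. Call a simplicial functor \emph{local} if
it is homotopy invariant, excisive and takes values in Kan complexes. A
map is an \emph{$(I,J)$-weak equivalence} if $\Map(-,\cc Z)$ takes it
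to a weak equivalence for each local $\cc Z$ which is fibrant in the
injective model structure. Inverting these maps between pointed
functors gives the category $\Ho_{I,J,\bullet}$ of~\cite{G}.

\begin{thm}
There are an endofunctor $Ex$ of pointed simplicial functors and a
natural injective $(I,J)$-weak equivalence $\cc X\to Ex(\cc X)$ with
$Ex(\cc X)$ local. The functors
$$k_n^{\cc X}(A):=\pi_n(Ex(\cc X)(A))\cong
\Ho_{I,J,\bullet}(S^n\wedge rA,\cc X)$$
form a homology theory. If $\ff F$ is saturated, then
$k_n^{\cc X}(A)\cong k_0^{\cc X}(\Omega^nA)$.
\end{thm}

\begin{proof}
Consider the maps $r(A[x])\to rA$, the map $\emptyset\to r0$, and, for
each pullback $A\times_CB$ along a fibration, the map to
$r(A\times_CB)$ from the double mapping cylinder of
$rA\leftarrow rC\to rB$. Replace each of them by the inclusion $U\to V$
of its source into its mapping cylinder. Both $U$ and the pair $(V,U)$
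are built from finitely many cells $rA\times\Delta^n$.

If $\cc Z$ takes values in Kan complexes, then
$\Map(V,\cc Z)\to\Map(U,\cc Z)$ is a Kan fibration. Up to homotopy it
is $\cc Z(A)\to\cc Z(A[x])$, or $\cc Z(0)\to*$, or the map from
$\cc Z(A\times_CB)$ to the homotopy pullback. Hence a functor is local
if and only if it has the extension property for the set $\Lambda$ of
inclusions
$$rA\times\Lambda^n_k\to rA\times\Delta^n,\qquad
U\times\Delta^n\cup V\times\partial\Delta^n\to V\times\Delta^n.$$

Put $\cc X_0=\cc X$. Form $\cc X_{m+1}$ from $\cc X_m$ by attaching the
target of each member of $\Lambda$ along every map from its source to
$\cc X_m$. Let $Ex(\cc X)=\bigcup_m\cc X_m$, with the base point of
$\cc X$. This construction is functorial. The sources have finitely
many cells, so any map from one of them lands in some $\cc X_m$.
Therefore $Ex(\cc X)$ is local.

For local $\cc Z$, the functor $\Map(-,\cc Z)$ takes the members of
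$\Lambda$ to trivial Kan fibrations. This property passes to
coproducts, pushouts and sequential unions, and so to
$\cc X\to Ex(\cc X)$. Taking fibres over the base point of $\cc Z(0)$
gives the same conclusion for pointed mapping spaces. Thus an
objectwise equivalent fibrant model $\cc Z$ of $Ex(\cc X)$ is an
$(I,J)$-fibrant replacement of $\cc X$. The pointed mapping space from
$rA$ to $\cc Z$ is the fibre of $\cc Z(A)\to\cc Z(0)\simeq*$, which
gives the displayed formula.

Since $Ex(\cc X)$ is homotopy invariant, $k_n^{\cc X}$ agrees on
homotopic maps. Since it is excisive, it takes fibre sequences to
homotopy fibre sequences, and these give the long exact sequences. If
$\ff F$ is saturated, apply this to $\Omega A\to EA\to A$, whose middle
term goes to a contractible space.
\end{proof}

The displayed formula shows that these are the theories defined
in~\cite{G}.

\end{document}
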